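# Cartan determinants of artinian rings and their derived composition series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cartan determinant conjecture for artinian rings predicts that the left and right Cartan determinants agree in finite global dimension, and that derived equivalences preserve them. Without a base ring, the usual arguments determine these numbers only up to sign. We prove both predictions for all artinian rings satisfying a polynomial identity. More generally, the Cartan determinant of such a ring is multiplicative along recollements of bounded derived categories. This reduces the conjecture for these rings to the derived simple case. The conjecture itself is not settled here.

## 1. Introduction

Let $A$ be a left artinian ring with indecomposable projective modules $P_1,\dots,P_n$ and simple tops $S_1,\dots,S_n$. Its *left Cartan matrix* is $C_\ell(A)=([P_j:S_i])_{i,j}$. If $A$ is also right artinian, the right modules give a *right Cartan matrix* $C_r(A)$.

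Finite global dimension implies $\det C_\ell(A)=\pm1$, by an argument of Eilenberg [Ei]. The *Cartan determinant conjecture* says that the sign is always positive. We refer to [Za] for Artin algebras and to [BFVZ, FZ, HY] for artinian rings.

Among Artin algebras, the conjecture is known in global dimension two [Za], for positively graded algebras [Wi] and for representation-finite algebras [En, CG]. Among left artinian rings, it is known for left serial rings [BFVZ], rings with radical cube zero [FZ] and quasi-hereditary rings [BF].

Two basic tools for finite dimensional algebras depend on the base field. The first is that the two Cartan matrices are conjugate over $\mathbb Q$, up to transposition. This fails for artinian rings, even in global dimension two (Example 3.2).

**Question 1.1.** Let $A$ be an artinian ring of finite global dimension. Is $\det C_\ell(A)=\det C_r(A)$?

The second tool is the Euler form. A derived equivalence of algebras replaces its matrix by a congruent one, which gives the derived invariance of the Cartan determinant, see for example [BS]. Qin & Han [QH] prove multiplicativity along $2$-recollements of algebras and use it to reduce the conjecture to derived simple algebras.

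For rings, a derived equivalence gives two changes of basis, one for the projective modules and one for the simple modules. These need not be contragredient, and so it is not clear that their determinants have the same sign.

**Question 1.2.** Is the Cartan determinant of a left artinian ring a derived invariant? Is it the product of the Cartan determinants of the factors in a derived composition series?

A negative answer to either question in finite global dimension would disprove the conjecture. We answer both positively for *PI rings*, that is, rings satisfying a monic polynomial identity. By Kaplansky's theorem [Ka], a left artinian ring is PI if and only if the endomorphism ring of each simple module is finite dimensional over its centre. For instance, this includes every artinian ring which is commutative modulo its radical. Such a ring need not be finite over its centre, contain a field, or split over its radical.

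The key step is the following result. For division rings $D,D'$ and a non-zero $D$-$D'$-bimodule $W$ which is finite dimensional on both sides, we define the *slope*
$$
\rho(W):=\frac{\dim W_{D'}}{\dim {}_DW}\in\mathbb Q_{>0}.
$$

**Proposition 1.3.** *Let $D,D',D''$ be division rings which are finite dimensional over their centres. Let ${}_DW_{D'}$ and ${}_{D'}W'_{D''}$ be simple bimodules which are finite dimensional on both sides. Then every composition factor of the bimodule $W\otimes_{D'}W'$ has slope $\rho(W)\rho(W')$.*

### On Question 1.1

We record the slopes of the composition factors of the bimodule $A$ in a matrix $\chi(A)$ over the group ring $\mathbb Z[\mathbb Q_{>0}]$. Both Cartan matrices are specialisations of $\chi(A)$.

**Theorem 1.4.** *Let $A$ be an artinian PI ring of finite global dimension. Then $\det\chi(A)$ is the constant $1$ or the constant $-1$. In particular,*
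$$
\det C_\ell(A)=\det C_r(A).
$$

### On Question 1.2

The next result needs neither finite global dimension nor a chain condition on the right.

**Theorem 1.5.** *Let $A,B,C$ be left artinian rings and assume that $A$ is PI. If $\mathcal D^b(A)$ is a recollement of $\mathcal D^b(B)$ and $\mathcal D^b(C)$, then $B$ and $C$ are PI and*
$$
\det C_\ell(A)=\det C_\ell(B)\cdot\det C_\ell(C).
$$
*In particular, a triangle equivalence $\mathcal D^b(A)\cong\mathcal D^b(B)$ implies $\det C_\ell(A)=\det C_\ell(B)$.*

Derived composition factors are not unique in general [AKLY]. For PI rings, Theorem 1.5 shows that the product of their Cartan determinants is independent of the series. It also gives further cases of the conjecture, see Corollary 4.5.

**Remark 1.6.**

(i) We do not decide the common sign in Theorem 1.4. Questions 1.1 and 1.2 also remain open without a polynomial identity, where Proposition 1.3 is false (Remark 5.1). We know of no earlier treatment of these questions for general PI rings.

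(ii) The idea of inverting a weighted Cartan matrix in a ring with few units is due to Wilson [Wi], see also [FZ, Sa]. There the weights come from a given grading or filtration. Here they are intrinsic to the bimodules.

(iii) The slope is an analogue of the ratio of the two degrees of a double coset, which defines the time evolution on a Hecke algebra in [BC].

### Structure

Section 2 introduces the matrices $\chi(X)$ and recalls recollements. Theorem 1.4 is proved in Section 3, which also contains examples. In Section 4 we attach weighted matrices to triangle functors and prove Theorem 1.5. These sections use Proposition 1.3, whose proof is independent of them and is given in Section 5.

### Notation

Modules are left modules unless stated otherwise, and *artinian* means artinian on both sides. For a left artinian ring $A$, we write $\mathcal D^b(A)$ for the bounded derived category of finitely generated modules. Its Grothendieck group $G_0(A)$ has the basis $[S_i]$. The Grothendieck group $K_0(A)$ of perfect complexes has the basis $[P_i]$. In these bases, $C_\ell(A)$ is the matrix of the natural map $K_0(A)\to G_0(A)$.

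The Cartan matrices, the chain conditions, the global dimension and the PI property are Morita invariant. We therefore replace all rings by their basic versions, and write
$$
\bar A:=A/\operatorname{rad}A=D_1\times\dots\times D_n .
$$
We fix corresponding orthogonal idempotents $e_1,\dots,e_n\in A$.

## 2. Preliminaries: weighted matrices and recollements

### Weighted matrices

Let $\Lambda:=\mathbb Z[\mathbb Q_{>0}]$ be the group ring of the multiplicative group of positive rationals. We write its basis elements as $\langle q\rangle$. There are ring homomorphisms
$$
\alpha\colon\Lambda\to\mathbb Z,\quad \langle q\rangle\mapsto1,
\qquad\qquad
\beta\colon\Lambda\to\mathbb Q,\quad \langle q\rangle\mapsto q,
$$
which we apply to matrices entrywise.

**Lemma 2.1.** *Let $M,N$ be square matrices over $\Lambda$ with $MN=1$. Assume that $\beta(M)$ and $\beta(N)$ have integer entries. Then $\det M=\pm1$ in $\Lambda$. In particular, $\det\alpha(M)=\det\beta(M)\in\{1,-1\}$.*

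*Proof.* The group $\mathbb Q_{>0}$ is totally ordered. Comparing the largest and the smallest terms of a product shows that every unit of $\Lambda$ has the form $\pm\langle q\rangle$. Hence $\det M=\pm\langle q\rangle$ for some $q$. The integer matrix $\beta(M)$ has an integer inverse and determinant $\pm q$, so $q=1$. $\square$

Let $A$ and $B$ be left artinian rings. Write $\bar B=D'_1\times\dots\times D'_m$, with idempotents $f_1,\dots,f_m\in B$. We call an $A$-$B$-bimodule *finite* if it has finite length on each side. Finite bimodules are closed under subquotients and extensions, and they have finite length as bimodules.

Both radicals are nilpotent, so they annihilate every simple bimodule $W$. Thus $W$ is a $D_i$-$D'_j$-bimodule for a unique pair $(i,j)$, which we call its *type*.

**Definition 2.2.** Let $X$ be a finite $A$-$B$-bimodule. Its *weighted matrix* is the $n\times m$ matrix $\chi(X)$ over $\Lambda$ with entries
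$$
\chi(X)_{ij}:=\sum_W\dim({}_{D_i}W)\,\langle\rho(W)\rangle .
$$
The sum runs over the bimodule composition factors of $X$ of type $(i,j)$, counted with multiplicity.

The matrix $\chi(X)$ is additive on short exact sequences, and $\chi(\bar A)$ is the identity matrix. The maps $\alpha$ and $\beta$ send the summand of $W$ to the left and the right dimension of $W$, respectively. Therefore
$$
\alpha(\chi(X))_{ij}=[Xf_j:S_i],\qquad
\beta(\chi(X))_{ij}=[e_iX:S'_j],
\tag{2.1}
$$
where $S'_j$ is the $j$-th simple right $B$-module. In particular, $\beta(\chi(X))$ has integer entries.

For artinian $A$, we index the right Cartan matrix by $C_r(A)_{ij}=[e_iA:S'_j]$. Then
$$
\alpha(\chi(A))=C_\ell(A),\qquad \beta(\chi(A))=C_r(A).
\tag{2.2}
$$

**Lemma 2.3.** *Let $A,B$ be left artinian PI rings and let $E$ be a finite product of PI division rings. For finite bimodules ${}_AX_E$ and ${}_EY_B$, the bimodule $X\otimes_EY$ is finite and*
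$$
\chi(X\otimes_EY)=\chi(X)\,\chi(Y).
$$

*Proof.* Tensoring over $E$ is exact, so we may assume that $X$ and $Y$ are simple, of types $(i,j)$ and $(j',k)$. If $j\ne j'$, both sides vanish.

Let $j=j'$. The left dimension of $X\otimes_EY$ is the product of the left dimensions of $X$ and $Y$, and the same holds on the right. All composition factors have type $(i,k)$, and by Proposition 1.3 they all have slope $\rho(X)\rho(Y)$. Adding their left dimensions gives the formula. $\square$

### Recollements

A *recollement* of $\mathcal D^b(A)$ by $\mathcal D^b(B)$ and $\mathcal D^b(C)$, in the sense of [BBD], consists of triangle functors
$$
\mathcal D^b(B)\xrightarrow{\ i_*\ }\mathcal D^b(A)\xrightarrow{\ j^*\ }\mathcal D^b(C)
$$
together with adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$. The functors $i_*,j_!,j_*$ are fully faithful and $j^*i_*=0$. Moreover, every $X\in\mathcal D^b(A)$ lies in triangles
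$$
i_*i^!X\to X\to j_*j^*X\to,\qquad j_!j^*X\to X\to i_*i^*X\to .
\tag{2.3}
$$
It follows that
$$
i^!i_*\cong\mathrm{id},\qquad j^*j_*\cong\mathrm{id}\cong j^*j_!,\qquad i^!j_*=0.
\tag{2.4}
$$
We allow the zero ring, whose Cartan determinant is $1$. A triangle equivalence is then a recollement with $C=0$.

**Definition 2.4.** A non-zero left artinian ring is *derived simple* if it admits no such recollement with $B$ and $C$ non-zero and left artinian. A *derived composition series* is obtained by iterating non-trivial recollements until all remaining rings are derived simple. These rings are the *factors* of the series.

By (2.3) and (2.4), a recollement gives $G_0(A)\cong G_0(B)\oplus G_0(C)$. The numbers of simple modules therefore add, and the iteration always terminates.

## 3. Left and right Cartan determinants

**Proposition 3.1.** *Let $A$ be an artinian PI ring of finite global dimension. Then the bimodules $\operatorname{Tor}^A_p(\bar A,\bar A)$ are finite, and*
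$$
\chi(A)\cdot U=1,\qquad\text{where}\quad U:=\sum_{p\ge0}(-1)^p\chi\bigl(\operatorname{Tor}^A_p(\bar A,\bar A)\bigr).
$$

*Proof.* Let $X$ be a finite $A$-$A$-bimodule. By functoriality, $\operatorname{Tor}_p^A(X,\bar A)$ is an $A$-$\bar A$-bimodule. Resolving the left module $\bar A$ by finitely generated projectives shows that it has finite length on the left. Resolving the right module $X$ shows that it has finite length on the right. It vanishes for $p>\operatorname{gl.dim}A$. So we may define
$$
t(X):=\sum_p(-1)^p\chi\bigl(\operatorname{Tor}^A_p(X,\bar A)\bigr).
$$
The long exact Tor sequence consists of bimodule maps. Hence $t$ is additive on short exact sequences of bimodules.

Assume that $X$ is simple, so that its right action factors through $\bar A$. Let $P_\bullet$ be a projective resolution of the left module $\bar A$. Then $X\otimes_AP_\bullet=X\otimes_{\bar A}(\bar A\otimes_AP_\bullet)$. Since $\bar A$ is semisimple, we obtain isomorphisms
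$$
\operatorname{Tor}_p^A(X,\bar A)\cong X\otimes_{\bar A}\operatorname{Tor}_p^A(\bar A,\bar A).
$$
They are natural in $X$ and in the resolved module, so they are isomorphisms of bimodules. Lemma 2.3 now gives $t(X)=\chi(X)U$.

By additivity, this equality holds for all finite $X$. For $X=A$ we have $t(A)=\chi(\bar A)=1$, which proves the claim. $\square$

*Proof of Theorem 1.4.* By (2.1), the matrices $\beta(\chi(A))$ and $\beta(U)$ have integer entries. Proposition 3.1 and Lemma 2.1 show that $\det\chi(A)=\pm1$. Applying $\alpha$ and $\beta$ and using (2.2) gives $\det C_\ell(A)=\det C_r(A)$. $\square$

### Examples

Let $k$ be a field and $K=k(x)$. For $m\ge1$, let $X_m$ be the $K$-$K$-bimodule $K$, with the usual left action and with $f(x)$ acting on the right as multiplication by $f(x^m)$. It is simple, with left dimension $1$ and right dimension $m$.

We describe a bimodule $N$ over $E=K\times K$ by its components $N_{ij}=e_iNe_j$. Components which are not mentioned are zero.

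**Example 3.2.** Let $N_{12}=K$ and $N_{21}=X_m$. Let $A$ be the tensor ring $T_E(N)$ modulo the ideal generated by $N_{21}\otimes N_{12}$. Then $\operatorname{rad}P_1\cong P_2$ and $\operatorname{rad}P_2\cong S_1$, so $A$ has global dimension two. We have
$$
\chi(A)=\begin{pmatrix}1+\langle m\rangle&1\\ \langle m\rangle&1\end{pmatrix},\qquad
C_\ell(A)=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
C_r(A)=\begin{pmatrix}1+m&1\\m&1\end{pmatrix}.
$$
For $m>1$ the two Cartan matrices have different traces. Thus Theorem 1.4 does not extend from determinants to characteristic polynomials.

**Example 3.3.** Let $A=E\ltimes N$ be the square-zero extension with $N_{11}=N_{12}=K$ and $N_{21}=X_3$. Then $\det\chi(A)=2-\langle3\rangle$, and therefore
$$
\det C_\ell(A)=1,\qquad \det C_r(A)=-1.
$$
So the finite global dimension in Theorem 1.4 cannot be replaced by the unimodularity of both Cartan matrices.

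**Example 3.4.** Let $A=E\ltimes N$ with $N_{11}=K^2\oplus X_4$, $N_{12}=K^3$ and $N_{21}=X_2$. Then
$$
\det\chi(A)=3-3\langle2\rangle+\langle4\rangle .
$$
Both Cartan determinants are $1$, but $\det\chi(A)$ is not constant. Hence the necessary condition for finite global dimension in Theorem 1.4 cannot be read off from the two Cartan determinants.

## 4. Cartan determinants along derived composition series

### The weighted matrix of a functor

Let $A,B$ be left artinian rings and let $G\colon\mathcal D^b(A)\to\mathcal D^b(B)$ be a triangle functor with a left adjoint $F$. The ring $\bar A$ acts on the module $\bar A$ by right multiplication. This makes each $H^p(G\bar A)$ a $B$-$\bar A$-bimodule.

**Lemma 4.1.** *The functor $F$ preserves perfect complexes and the bimodules $H^p(G\bar A)$ are finite. The matrix*
$$
s(G):=\sum_p(-1)^p\chi\bigl(H^p(G\bar A)\bigr)
$$
*has the following properties.*

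*(a) $\alpha(s(G))$ is the matrix of $G\colon G_0(A)\to G_0(B)$.*

*(b) $\beta(s(G))$ is the transpose of the matrix of $F\colon K_0(B)\to K_0(A)$.*

*Moreover, if $A$ is PI and $F$ sends no non-zero projective module to zero, then $B$ is PI.*

*Proof.* Let $Q_i^\bullet$ be a minimal projective resolution of the complex $F(Bf_i)$. Adjunction and minimality give isomorphisms of right $D_j$-vector spaces
$$
f_iH^p(G\bar A)e_j
\cong\operatorname{Hom}(Bf_i,GS_j[p])
\cong\operatorname{Hom}(F(Bf_i),S_j[p])
\cong\operatorname{Hom}_A(Q_i^{-p},S_j).
\tag{4.1}
$$
The dimension of the last space is the multiplicity of $P_j$ in $Q_i^{-p}$. It is finite, so $H^p(G\bar A)$ has finite length on the right. It has finite length on the left because $G\bar A\in\mathcal D^b(B)$.

The first term of (4.1) vanishes for almost all $p$. Hence each $Q_i^\bullet$ is bounded, and $F$ preserves perfect complexes. Statement (a) follows from the first formula in (2.1). Statement (b) follows from the second formula and (4.1).

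Under the last hypothesis, for each $i$ some space in (4.1) is non-zero. So there is a simple finite bimodule $W$ of type $(i,j)$ for some $j$. The $i$-th division ring of $\bar B$ embeds in the endomorphism ring of the right $D_j$-vector space $W$, which is a matrix ring over $D_j$. It is therefore PI, and so is $B$. $\square$

Isomorphic functors have the same weighted matrix, and $s(\mathrm{id})=1$.

**Lemma 4.2.** *Let $A',A,B$ be left artinian PI rings. Let*
$$
\mathcal D^b(A')\xrightarrow{\ G'\ }\mathcal D^b(A)\xrightarrow{\ G\ }\mathcal D^b(B)
$$
*be triangle functors which have left adjoints. Then $s(GG')=s(G)\,s(G')$.*

*Proof.* Put $E=\bar{A'}$. Consider an object $X\in\mathcal D^b(A)$ with a ring homomorphism $E^{\mathrm{op}}\to\operatorname{End}(X)$, and assume that all the $A$-$E$-bimodules $H^p(X)$ are finite. Set
$$
h(X):=\sum_p(-1)^p\chi(H^p(X)).
$$
We claim that the $B$-$E$-bimodules $H^p(GX)$ are finite and that
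$$
h(GX)=s(G)\,h(X).
\tag{4.2}
$$
The lemma is the case $X=G'(E)$, which is allowed by Lemma 4.1.

The truncation triangles $\tau_{\le p}X\to X\to\tau_{>p}X\to$ are functorial, including their connecting morphisms. So $E$ acts on their terms and all three maps commute with the action. Applying $G$ and taking cohomology gives a long exact sequence of $B$-$E$-bimodules. Thus the claim for both truncations implies the claim for $X$. It is also invariant under shifts. We may therefore assume that $X$ is a finite bimodule placed in degree zero.

A short exact sequence of bimodules again gives a triangle whose maps commute with $E$. By the same argument, we may assume that $X$ is a simple bimodule. Then $X$ is a left $\bar A$-module.

For a finitely generated left $\bar A$-module $Y$ and $y\in Y$, let $r_y\colon\bar A\to Y$ be the map $a\mapsto ay$. There is a natural homomorphism
$$
H^p(G\bar A)\otimes_{\bar A}Y\longrightarrow H^p(GY),\qquad u\otimes y\longmapsto H^p(Gr_y)(u).
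$$
It is bijective for $Y=\bar A$. Both sides are additive and $\bar A$ is semisimple, so it is bijective for every such $Y$. For $Y=X$, naturality shows that it commutes with the right action of $E$. Now Lemma 2.3 gives the finiteness of $H^p(GX)$ and the equality (4.2). $\square$

The proof uses only cohomology groups. In particular, we do not need the functors to be given by complexes of bimodules.

### Recollements and composition series

*Proof of Theorem 1.5.* Put $R=B\times C$, so that $\mathcal D^b(R)=\mathcal D^b(B)\times\mathcal D^b(C)$. Define triangle functors $G\colon\mathcal D^b(A)\to\mathcal D^b(R)$ and $F,G'\colon\mathcal D^b(R)\to\mathcal D^b(A)$ by
$$
G(X)=(i^!X,\,j^*X),\qquad F(Y,Z)=i_*Y\oplus j_!Z,\qquad G'(Y,Z)=i_*Y\oplus j_*Z.
$$
Then $F$ is left adjoint to $G$, and $X\mapsto(i^*X,j^*X)$ is left adjoint to $G'$. Since $i_*$ and $j_!$ are fully faithful, $F$ sends no non-zero object to zero. By Lemma 4.1, the ring $R$ is PI.

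We have $GG'\cong\mathrm{id}$ by (2.4) and $j^*i_*=0$. So Lemma 4.2 gives $s(G)s(G')=1$. These matrices are square, because $A$ and $R$ have the same number of simple modules. Their images under $\beta$ are integral.

Write $[G]_S$ and $[F]_S$ for the matrices of $G$ and $F$ on the groups $G_0$, and $[F]_P$ for the matrix of $F$ on the groups $K_0$. Lemmas 2.1 and 4.1 yield
$$
\det[G]_S=\det[F]_P\in\{1,-1\}.
\tag{4.3}
$$

The functor $F$ commutes with the natural maps from $K_0$ to $G_0$. In terms of matrices,
$$
C_\ell(A)\,[F]_P=[F]_S\,C_\ell(R).
\tag{4.4}
$$
Furthermore, $GF(Y,Z)\cong(Y\oplus i^!j_!Z,\,Z)$. Hence $[G]_S[F]_S$ is block unitriangular and has determinant $1$. Multiplying (4.4) on the left by $[G]_S$ and taking determinants, we get
$$
\det[G]_S\cdot\det C_\ell(A)\cdot\det[F]_P=\det C_\ell(R).
$$
By (4.3), the left-hand side equals $\det C_\ell(A)$. The right-hand side equals $\det C_\ell(B)\det C_\ell(C)$. $\square$

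**Corollary 4.3.** *Let $A$ be a left artinian PI ring and let $A_1,\dots,A_r$ be the factors of a derived composition series. Then each $A_i$ is PI and*
$$
\det C_\ell(A)=\prod_{i=1}^r\det C_\ell(A_i).
$$
*If $A$ has finite global dimension, then so does each $A_i$.*

*Proof.* The first statement follows from Theorem 1.5 by induction. For the second, each $\mathcal D^b(A_i)$ embeds fully faithfully in $\mathcal D^b(A)$. So the Ext groups between simple $A_i$-modules vanish in large degrees. $\square$

**Corollary 4.4.** *The Cartan determinant conjecture holds for all left artinian PI rings if and only if it holds for the derived simple ones.* $\square$

**Corollary 4.5.** *Let $A$ be a left artinian PI ring of finite global dimension. Assume that $\mathcal D^b(A)$ is obtained by finitely many triangle equivalences and recollements of left artinian rings, starting from rings each of which is left serial, quasi-hereditary or has radical cube zero. Then $\det C_\ell(A)=1$. If $A$ is also right artinian, then $\det C_r(A)=1$.*

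*Proof.* As in Corollary 4.3, the starting rings have finite global dimension. A left artinian ring of finite global dimension has left Cartan determinant $1$ if it is left serial [BFVZ], quasi-hereditary [BF] or has radical cube zero [FZ]. Now apply Theorems 1.5 and 1.4. $\square$

## 5. Proof of Proposition 1.3

### Outline of the proof

Let $Z,Z',Z''$ be the centres of $D,D',D''$, and let $d,d',d''$ be the dimensions of these division rings over their centres. There are two steps.

(i) We express the slope of a simple bimodule through the degrees of one commutative field over the two centres.

(ii) For each composition factor of $W\otimes_{D'}W'$, we find a field containing the fields attached to $W$, to $W'$ and to that factor. The tower law then gives the result.

### Step (i)

By the definition of the slope,
$$
\rho(W)=\frac d{d'}\cdot\frac{\dim_{Z'}W}{\dim_ZW}.
\tag{5.1}
$$
Let $F$ be the ring of additive endomorphisms of $W$ generated by left multiplication by $Z$ and right multiplication by $Z'$. It is commutative and consists of bimodule endomorphisms. Since $W$ is simple, Schur's lemma shows that $F$ is a domain.

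The ring $F$ is a $Z$-subalgebra of the finite dimensional algebra $\operatorname{End}_Z(W)$. So $F$ is a field of finite degree over $Z$. In the same way, it has finite degree over $Z'$. Since $W$ is an $F$-vector space, (5.1) becomes the first of the formulas
$$
\rho(W)=\frac d{d'}\cdot\frac{[F:Z']}{[F:Z]},\qquad
\rho(W')=\frac{d'}{d''}\cdot\frac{[F':Z'']}{[F':Z']}.
\tag{5.2}
$$
The second is obtained in the same way, with $F'$ the field generated by the actions of $Z'$ and $Z''$ on $W'$.

### Step (ii)

Put $Y=W\otimes_{D'}W'$ and $T=F\otimes_{Z'}F'$. The ring $T$ is commutative and finite dimensional over $Z'$. It acts on $Y$ by bimodule endomorphisms, through
$$
(f\otimes f')(w\otimes w')=f(w)\otimes f'(w').
$$
This is well defined because $f$ and $f'$ are $D'$-linear and the two actions of $Z'$ on $Y$ agree.

Choose a maximal chain of $T$-stable subbimodules of $Y$. Every composition factor $V$ of the bimodule $Y$ is a composition factor of some quotient $Y_0$ of consecutive terms in this chain.

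The kernel and the image of an element of $T$ on $Y_0$ are $T$-stable subbimodules. So each element of $T$ acts on $Y_0$ either as zero or bijectively. The image $L$ of $T$ in $\operatorname{End}(Y_0)$ is therefore a domain. It is finite dimensional over $Z'$, and hence a field.

The field $L$ contains copies of $F$ and $F'$, which agree on $Z'$. It has finite degree over each of them, and so also over $Z$ and over $Z''$. The subfields $Z,Z''\subseteq L$ act on $Y_0$ by the given left and right multiplications.

Let $L_0\subseteq L$ be the subring generated by $Z$ and $Z''$. It is a finite dimensional domain over $Z$, and hence a field. Every subbimodule of $Y_0$ is stable under $L_0$, so $V$ is an $L_0$-vector space. By the tower law,
$$
\frac{\dim_{Z''}V}{\dim_ZV}
=\frac{[L_0:Z'']}{[L_0:Z]}
=\frac{[L:Z'']}{[L:Z]}
=\frac{[L:Z']}{[L:Z]}\cdot\frac{[L:Z'']}{[L:Z']}
=\frac{[F:Z']}{[F:Z]}\cdot\frac{[F':Z'']}{[F':Z']}.
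$$
We multiply by $d/d''=(d/d')(d'/d'')$. By (5.1) applied to $V$, the left-hand side becomes $\rho(V)$. By (5.2), the right-hand side becomes $\rho(W)\rho(W')$. $\square$

**Remark 5.1.** Proposition 1.3 fails for general division rings. By Schofield [Sc], there are division rings $D\subset D'$ such that $D'$ has left dimension $2$ and right dimension $3$ over $D$. The simple bimodules ${}_DD'_{D'}$ and ${}_{D'}D'_D$ have slopes $1/2$ and $3$. Their tensor product ${}_DD'_D$ contains the simple bimodule $D$, whose slope is $1$ and not $3/2$.
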